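\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbb C}\newcommand{\BN}{\mathbb N}\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BZ}{\mathbb Z}\newcommand{\BG}{\mathbb G}
\newcommand{\CO}{\mathcal O}\newcommand{\CQ}{\mathcal Q}\newcommand{\CW}{\mathcal W}
\newcommand{\CL}{\mathcal L}\newcommand{\CE}{\mathcal E}
\newcommand{\fQ}{\mathfrak Q}\newcommand{\fJ}{\mathfrak J}
\newcommand{\fm}{\mathfrak m}\newcommand{\fS}{\mathfrak S}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\Rp}{R_{\mathrm{pol}}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Macdonald polynomials from Laumon spaces: a short proof}
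\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman, Finkelberg and Shiraishi realized the Macdonald polynomials of $SL(N)$
as large degree limits of Euler characteristics of twisted De Rham complexes on
Laumon spaces. We give a short proof of their theorem. When the fixed point formula
is expanded in a Weyl chamber, only one of its $N!$ parts survives in the limit.
One residue computation and the $q$-binomial theorem evaluate this part, normalizing
constant included. We also recover their theorem on the Macdonald function, and prove
their vanishing theorem with an explicit bound.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notations}
Fix $N\ge2$. A \emph{degree} is a vector $\alpha=(d_1,\dots,d_{N-1})\in\BN^{N-1}$;
we put $d_0=d_N=0$ and $x^\alpha=\prod_kx_k^{d_k}$. A weight of $SL(N)$ is written
as $\lambda\in\BZ^N$ with $\lambda_N=0$. Its coordinates in the basis of fundamental
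weights are $l_k=\lambda_k-\lambda_{k+1}$, and $q^l=(q^{l_1},\dots,q^{l_{N-1}})$.
Dominant weights are thus partitions, and $P_\lambda=P_\lambda(z;q,t)$ is the
Macdonald polynomial in $z_1,\dots,z_N$. We write $(p;q)_n=\prod_{0\le r<n}(1-q^rp)$
for $0\le n\le\infty$.

\subsection{Laumon spaces}
The Laumon space $\CQ^\alpha$ is the smooth projective variety of chains of sheaves
$\CW_1\subset\dots\subset\CW_N=\BC^N\otimes\CO_{\BP^1}$ in which $\CW_k$ has rank $k$
and degree $-d_k$. Determinants give a morphism
\[
\pi:\CQ^\alpha\to\prod_{k<N}\BP_k,\qquad
\BP_k=\BP H^0(\BP^1,\Lambda^k\BC^N\otimes\CO(d_k)),
\]
whose image is the space of quasi-maps. We set
$\CO(\lambda)=\bigotimes_k(\det\CW_k|_\infty)^{-l_k}\simeq\pi^*\CO(l_1,\dots,l_{N-1})$.
The based space $\fQ^\alpha\subset\CQ^\alpha$ consists of the chains for which every
$\CW_k|_\infty$ maps isomorphically onto $\BC e_1\oplus\dots\oplus\BC e_k$.

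Let $T\subset GL(N)$ be the diagonal torus, with coordinates chosen so that $e_a$ has
weight $z_a^{-1}$. All our characters are homogeneous in $z$, so nothing changes on
restriction to $SL(N)$. Let $\BG_m$ act on $\BP^1$ with weight $q$ on the cotangent
line at $0$. For a $\BG_m\times T$-equivariant line bundle $\CL$ on $X$ put
\[
\chi_t(X,\CL)=\sum_{j,k}(-1)^{j+k}t^j\operatorname{ch}H^k(X,\Omega^j_X\otimes\CL).
\]
By $\alpha\to\infty$ we mean that $d_1,\dots,d_{N-1}$ tend to infinity, at arbitrary
relative rates. A limit is taken in the sense that the coefficient of each $q^nt^j$,
a Laurent polynomial in $z$, is eventually constant.

\subsection{Based Laumon spaces and the Macdonald function}
Put
\[
\fJ_\alpha=\chi_t(\fQ^\alpha,\CO),\qquad J(x)=\sum_\alpha\fJ_\alpha x^\alpha,\qquad
\fJ=J\prod_{k<N}x_k^{-\log(z_1\cdots z_k)/\log q}.
\]
For $1\le i\le N$ let $\sigma_i$ be the substitution $x_{i-1}\mapsto q^{-1}x_{i-1}$,
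$x_i\mapsto qx_i$, where $x_0$ and $x_N$ are ignored. For $a<b$ let
$\xi_{ab}=t^{b-a-1}x_a\cdots x_{b-1}$.

\begin{Thm}[{\cite[Theorem 1.4]{BFS}}]\label{T:local}
\leavevmode
\begin{enumerate}
\item We have $\sum_{i=1}^NB_i\,\sigma_i\fJ=(z_1^{-1}+\dots+z_N^{-1})\fJ$, where
\[
B_i=\prod_{a<i}\frac{1-q^{-1}\xi_{ai}}{1-t\xi_{ai}}
\prod_{b>i}\frac{1-qt^2\xi_{ib}}{1-t\xi_{ib}}.
\]
\item As $\alpha\to\infty$, the character $\fJ_\alpha$ tends to
\[
\fJ_\infty=\prod_{a<b}\frac{(qtz_b/z_a;q)_\infty}{(qz_b/z_a;q)_\infty}
\left(\frac{(qt;q)_\infty}{(q;q)_\infty}\right)^{N-1}
\prod_{i=1}^{N-2}\left(\frac{(qt^{i+1};q)_\infty}{(t^i;q)_\infty}\right)^{N-i-1}.
\]
\end{enumerate}
\end{Thm}

In \cite{BFS} part (1) is printed with $\sigma_i^{-1}$, and with $z$ inverted in the
prefactor and the eigenvalue. We have corrected these signs. Already for $N=2$, the
coefficient $\fJ_1=\frac{(1-qt)(1-qtz_2/z_1)}{(1-q)(1-qz_2/z_1)}$ is consistent with
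the equation above and not with the printed one.

\subsection{Global Laumon spaces and Macdonald polynomials}
The main theorem is the following.

\begin{Thm}[{\cite[Theorem 1.6]{BFS}}]\label{T:main}
\leavevmode
\begin{enumerate}
\item Suppose that $\lambda$ is not dominant, say $l_i<0$. Then
$H^k(\CQ^\alpha,\Omega^j\otimes\CO(\lambda))=0$ as soon as
$2d_i-d_{i-1}-d_{i+1}\ge j+k$.
\item The limit $H_\lambda=\lim_{\alpha\to\infty}\chi_t(\CQ^\alpha,\CO(\lambda))$
exists for every $\lambda$. It is zero unless $\lambda$ is dominant.
\item $H_0=\prod_{k=1}^{N-1}(1-t^k)^{-(2N-2k-1)}$.
\item For dominant $\lambda$,
\[
H_\lambda=H_0\prod_{1\le a<b\le N}
\frac{(t^{b-a};q)_{\lambda_a-\lambda_b}}{(qt^{b-a-1};q)_{\lambda_a-\lambda_b}}\;P_\lambda .
\]
\end{enumerate}
\end{Thm}

Part (3) is the formula of \cite{BFS} after cancellation of common factors. Part (1)
is announced there for sufficiently large $\alpha$, and this is made precise in
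\cite[Theorem 4.6]{BFS}: the $d_r$ with $r\ne i$ are fixed and $d_i\gg0$. Our inequality
contains that range, as well as all $\alpha$ deep in the dominant chamber. We make no
claim about the individual cohomology groups when it fails. Parts (2)--(4) hold in
every direction $\alpha\to\infty$, and their proof does not use (1).

\subsection{The method and earlier work}
The proof in \cite{BFS} first establishes Theorem~\ref{T:local}, by means of the
tableau formula and an iterated summation over root lattices in the sector
$d_1\gg\dots\gg d_{N-1}$. It then identifies $H_\lambda$ through the Pieri recursion
in $\lambda$. The boundary conditions for that recursion come from a relative Sommese
vanishing theorem, and the initial value comes from the Betti numbers of $\CQ^\alpha$.

We need none of these steps for parts (2)--(4). We keep $\lambda$ fixed and expand in
powers of $t$ and $z_{k+1}/z_k$. The sum over the Weyl group then collapses to a single
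term (Lemma~\ref{L:w}), in which the infinite products cancel. Existence of the limit,
its vanishing, and both constants are read off from the rational function
\eqref{E:rho} of one variable. This is what we believe to be new, together with the
short deduction of (1) from the smallness of $\pi$.

The material of Sections \ref{S:comb} and \ref{S:mac} is essentially known, and we
include its proofs. Counts of tangent weights like Lemma~\ref{L:count} appear in
\cite{Ch}. Formula \eqref{E:loc} is \cite[Lemma 5.9]{BFS}; in physics such a pairing of
$q$ with $q^{-1}$ is called block factorization \cite{CDZ}. The closest work to
Section~\ref{S:mac} is that of Noumi and Shiraishi. Proposition~\ref{P:eq} is found in
\cite[Section 4]{NS} and \cite[Theorem 4.8]{KZ}, and our proof is the Jackson integral
argument of Mimachi and Noumi \cite{MN}. In Proposition~\ref{P:fact} the recursion is
treated as in \cite[Section 2]{NS}, and the leading term is computed as in
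\cite[Section 2.8]{D}.

\subsection{Organization of the paper}
Section~\ref{S:comb} describes the fixed points, and Section~\ref{S:mac} factors the
series $J$. Theorem~\ref{T:main}(1) is proved in Section~\ref{S:van}, which can be read
independently. The limits in both theorems are computed in Section~\ref{S:euler}.
Theorem~\ref{T:local}(1), which is not used elsewhere, is proved in Section~\ref{S:diff}.

\section{Combinatorial notations and fixed points}\label{S:comb}

\subsection{Macdonald polynomials}
Let $T_i$ multiply the $i$-th variable by $q$. In any number of variables, put
$A_i(z)=\prod_{j\ne i}\frac{z_i-tz_j}{z_i-z_j}$. Set $\zeta_k=z_{k+1}/z_k$.
For a partition $\lambda$ with at most $N$ parts, the defining properties of
$P_\lambda$ \cite[VI, \S\S3--4]{Mac} say that $z^{-\lambda}P_\lambda$ is a polynomial
in $\zeta$ with constant term $1$, and that
\begin{equation}\label{E:mac}
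\sum_iA_i(z)\,T_iP_\lambda(z;q,t^{-1})
=\Big(\sum_it^{i-1}q^{\lambda_i}\Big)P_\lambda(z;q,t^{-1}).
\end{equation}
We also use $P_\lambda(z;q^{-1},t^{-1})=P_\lambda(z;q,t)$ \cite[VI, (4.14)]{Mac}.

\subsection{Patterns}
A \emph{pattern} is an integer array $m=(m_{k,a})_{1\le a\le k\le N}$ with
$m_{a,a}\ge m_{a+1,a}\ge\dots\ge m_{N,a}=0$ for all $a$. The differences
$\theta_{ab}=m_{b-1,a}-m_{b,a}$, $a<b$, range freely over $\BN$. The degree $d(m)$ has
coordinates $d_k(m)=\sum_am_{k,a}$, so that
$x^{d(m)}=\prod_{a<b}(x_a\cdots x_{b-1})^{\theta_{ab}}$. Put $u_{k,a}=q^{-m_{k,a}}z_a$ and
\[
E_m=\sum_{k<N}\sum_{a\le k}\Big(\sum_{b\le k+1}\frac{u_{k+1,b}}{u_{k,a}}
-\sum_{b\le k}\frac{u_{k,b}}{u_{k,a}}\Big),\qquad V_m=\frac q{1-q}(E_0-E_m).
\]
In particular $E_0=\sum_{a<b}z_b/z_a$. A bar denotes the substitution
$q\mapsto q^{-1}$, and $w\in\fS_N$ acts by $z_a\mapsto z_{w(a)}$. For a sum $V=\sum v$
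of monomials $v\ne1$ we write $\la V\ra=\prod_v\frac{1-tv}{1-v}$.

\begin{Lem}\label{L:loc}
Each $V_m$ is a sum of monomials different from $1$, and
$J=\sum_m\la V_m\ra x^{d(m)}$. Moreover,
\begin{equation}\label{E:loc}
\sum_\alpha\chi_t(\CQ^\alpha,\CO(\lambda))\,x^\alpha=\sum_{w\in\fS_N}w(z^\lambda Z),
\qquad Z=\la E_0\ra\,J(x)\,\bar J(q^lx).
\end{equation}
\end{Lem}

\begin{proof}
We use the standard description of the fixed points and tangent spaces
\cite[Sections 2--3]{Ch}. The fixed points of $\BG_m\times T$ in $\CQ^\alpha$ are the chains
\[
\CW_k=\bigoplus_{a\le k}\CO(-m_{k,a}[0]-m'_{k,a}[\infty])\,e_{w(a)},\qquad
w\in\fS_N,\quad d(m)+d(m')=\alpha .
\]
The tangent space is the kernel of a surjection
$\bigoplus_k\Hom(\CW_k,\CW_N/\CW_k)\to\bigoplus_k\Hom(\CW_k,\CW_N/\CW_{k+1})$.
The corresponding groups $\operatorname{Ext}^1$ vanish, because $H^1(\CW_k^*)=0$.
So the tangent character is
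\[
\chi(\BP^1,\CE)=\frac{\CE|_0}{1-q}+\frac{\CE|_\infty}{1-q^{-1}},\qquad
\CE=\sum_{k<N}\CW_k^*\otimes(\CW_{k+1}-\CW_k).
\]
The fibers of $\CE^*$ at $0$ and $\infty$ are $wE_m$ and $w\bar E_{m'}$. Hence the
cotangent character is
\[
w\Big(\frac{E_m}{1-q^{-1}}+\frac{\bar E_{m'}}{1-q}\Big)=w(E_0+V_m+\bar V_{m'}).
\]
The fiber of $\CO(\lambda)$ has weight $w(z^\lambda)q^{\sum_k l_kd_k(m')}$.

The space $\fQ^\alpha$ is a fiber of the evaluation at $\infty$, which is a
$GL(N)$-equivariant, hence smooth, map from an open subset of $\CQ^\alpha$ to the flag
variety. Its fixed points are those with $w=1$ and $m'=0$, and its conormal character
is $E_0$. So its cotangent character is $V_m$.

Both formulas now follow from the Atiyah--Bott--Lefschetz formula. That formula applies
to $\fQ^\alpha$ because $\pi$ maps $\fQ^\alpha$ properly to an affine space, whose
coordinates are the non-leading coefficients of the Pl\"ucker polynomials. These have weights
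\begin{equation}\label{E:affine}
q^r\zeta^\beta,\qquad r\ge1,\quad\beta\in\BN^{N-1},\quad|\beta|<N^2 .
\end{equation}
In particular, $\fJ_\alpha$ is a Laurent polynomial divided by factors
$1-q^r\zeta^\beta$ of this kind, so its expansions in $q$ and in $\zeta$ agree.
\end{proof}

\begin{Lem}\label{L:count}
The part of $V_m$ independent of $z$ is $\sum_{a<b}(q+q^2+\dots+q^{\theta_{ab}})$.
For $a<b$, exactly $m_{b-1,a}$ monomials of $V_m$ lie in $q^\BZ z_b/z_a$, and exactly
$m_{b,a}$ lie in $q^\BZ z_a/z_b$.
\end{Lem}

\begin{proof}
The part of $E_m$ independent of $z$ is $\sum_{a<b}(q^{\theta_{ab}}-1)$, which gives
the first claim. At $q=1$ we have $V_m=\partial E_m/\partial q$. For $a\ne b$, the
coefficient of $z_b/z_a$ in this derivative is
\[
\sum_{k=\max(a,b-1)}^{N-1}(m_{k,a}-m_{k+1,b})-\sum_{k=\max(a,b)}^{N-1}(m_{k,a}-m_{k,b}).
\]
This telescopes to $m_{b-1,a}$ if $a<b$, and to $m_{a,b}$ if $a>b$.
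\end{proof}

\subsection{Expansion in a chamber}\label{SS:ring}
Let $\fm$ be the maximal ideal of $R=\BQ(q)[[t,\zeta_1,\dots,\zeta_{N-1}]]$. Call a
monomial \emph{large} if it lies in $q^\BZ z_a/z_b$ with $a<b$. Every factor
$\frac{1-tv}{1-v}$ in Lemma~\ref{L:loc} belongs to $R$. If $v$ is large, the factor
equals $\frac{t-v^{-1}}{1-v^{-1}}$; it lies in $\fm$ and becomes $t$ at $\zeta=0$.
If $v^{-1}$ is large, the factor becomes $1$ at $\zeta=0$.

We shall also use the subring
\[
\Rp=\BQ(q)[x_1,\dots,x_{N-1}][[t,\zeta]]\subset R[[x]].
\]
Its elements can be evaluated at any $x\in\BQ(q)^{N-1}$.

\section{Macdonald function}\label{S:mac}

\subsection{The difference equation in $z$}
Put
\[
\phi(s)=\frac{(qs;q)_\infty}{(qts;q)_\infty}
=\exp\Big(-\sum_{n\ge1}\frac{q^n(1-t^n)}{1-q^n}\frac{s^n}n\Big),\qquad
\Delta=\prod_{a<b}\phi(z_b/z_a)^{-1}.
\]
The second expression defines $\phi$ as an element of $\BQ(q)[t][[s]]$, and shows that
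\begin{equation}\label{E:phi}
\frac{\phi(s)}{\phi(s/q)}=\frac{1-ts}{1-s}=\phi(s)\bar\phi(s).
\end{equation}

\begin{Prop}\label{P:eq}
Write $x_k=y_{k+1}/y_k$. The series $I=J/\Delta$ satisfies
\begin{equation}\label{E:eq}
\sum_{i=1}^Ny_iA_i(z)\,T_iI=\Big(\sum_{i=1}^Nt^{i-1}y_i\Big)I .
\end{equation}
\end{Prop}

\begin{proof}
After multiplication by $\Delta$, the coefficient of each monomial in $y$ is an identity
between rational functions. So we may take $q,t,z_a$ to be generic complex numbers with
$|q|<1$.

For tuples $u,v$ put $K(u,v)=\prod_{a,b}\phi(v_b/u_a)$ and
$A'_a(u)=\prod_{c\ne a}\frac{u_c-tu_a}{u_c-u_a}$. Let $u$ have length $k$ and $v$ have
length $k+1$. We claim that, as meromorphic functions,
\begin{gather}
\sum_bA_b(v)K(u,T_bv)=t^kK(u,v)+\sum_aA'_a(u)K(T_a^{-1}u,v),\label{E:kernel}\\
\frac{A'_a(T_au)}{K(T_au,T_au)}=\frac{A_a(u)}{K(u,u)}.\label{E:adj}
\end{gather}
The second identity is immediate from \eqref{E:phi}. For the first, consider the form
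\[
\prod_{a\le k}\frac{u_a-ts}{u_a-s}\prod_{b\le k+1}\frac{s-qtv_b}{s-qv_b}\;\frac{ds}s .
\]
By \eqref{E:phi}, its residues at $0$, $\infty$, $qv_b$ and $u_a$ are respectively
\[
t^{k+1},\quad-t^k,\quad(1-t)A_b(v)\frac{K(u,T_bv)}{K(u,v)},\quad
-(1-t)A'_a(u)\frac{K(T_a^{-1}u,v)}{K(u,v)} .
\]
They add up to zero, which is \eqref{E:kernel}.

Let $L_k$ be the set of tuples $u=(q^{-n_1}z_1,\dots,q^{-n_k}z_k)$ with $n\in\BZ^k$,
and put $|u|=\sum n_a$. Define functions $F_k$ on $L_k$, with values in formal series
in $y$, by $F_0=1$ and
\[
F_{k+1}(v)=\sum_{u\in L_k}y_{k+1}^{|u|-|v|}\,\frac{K(u,v)}{K(u,u)}\,F_k(u).
\]
On these sets $K$ has no poles and $K(u,u)\ne0$. Since $\phi(q^r)=0$ for $r<0$, we have
$K(u,v)=0$ unless $n_a(u)\ge n_a(v)$ for all $a\le k$. So each power of $y_{k+1}$
receives finitely many terms. Apply \eqref{E:kernel} termwise, replace $u$ by $T_au$ in
the $a$-th resulting sum, and use \eqref{E:adj}. As $|T_au|=|u|-1$, we get
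\[
\sum_bA_b(v)F_{k+1}(T_bv)=t^ky_{k+1}F_{k+1}(v)
+\sum_{u\in L_k}y_{k+1}^{|u|-|v|}\frac{K(u,v)}{K(u,u)}\sum_aA_a(u)F_k(T_au).
\]
By induction, $\sum_aA_aT_aF_k=(y_1+ty_2+\dots+t^{k-1}y_k)F_k$.

It remains to identify $F_N$. The nonzero terms of $F_N(z)$ are indexed by patterns.
Apply $\phi$ multiplicatively to the monomials in $E_m=E_0+V_m-q^{-1}V_m$. No factor
vanishes, by Lemma~\ref{L:count}, and \eqref{E:phi} gives
\[
\prod_{k<N}\frac{K(u_k,u_{k+1})}{K(u_k,u_k)}=\frac{\la V_m\ra}{\Delta},\qquad
u_k=(u_{k,1},\dots,u_{k,k}).
\]
Thus $F_N(z)=I(z)$. Replacing the base point $z$ by $T_iz$ preserves all the sets $L_k$
and adds $1$ to $|u|$ for $k\ge i$, so it divides $F_N$ by $y_i$. Hence
$F_N(T_iz)=y_iI(T_iz)$, and \eqref{E:eq} follows.
\end{proof}

\subsection{Factorization}
By the $q$-binomial theorem,
\[
g(s):=\sum_{n\ge0}\frac{(qt;q)_n}{(q;q)_n}s^n=\frac{(qts;q)_\infty}{(s;q)_\infty}
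=\frac1{(1-s)\phi(s)}.
\]

\begin{Prop}\label{P:fact}
We have $J=\Delta\,\Phi(x)\prod_{a<b}g(\xi_{ab})$ with $\Phi\in\Rp$. For every partition
$\lambda$ with at most $N$ parts, $z^\lambda\bar\Phi(q^l)=P_\lambda(z;q,t)$.
In particular $\Phi(1,\dots,1)=1$.
\end{Prop}

\begin{proof}
By Lemma~\ref{L:count}, $V_m$ has
$\sum_{a<b}m_{b,a}=\sum_{a<b}(b-a-1)\theta_{ab}$ large monomials. So
Section~\ref{SS:ring} gives
\[
J|_{\zeta=0}=\sum_\theta\prod_{a<b}\frac{(qt;q)_{\theta_{ab}}}{(q;q)_{\theta_{ab}}}
\,\xi_{ab}^{\theta_{ab}}=\prod_{a<b}g(\xi_{ab}).
\]
The stated factorization therefore defines a series
$\Phi=\sum_\beta\Phi_\beta\zeta^\beta\in R[[x]]$ with $\Phi_0=1$. It solves
\eqref{E:eq}, since the $\xi_{ab}$ do not involve $z$.

Normalize $y_1=1$. Each $A_i$ lies in $\BZ[t][[\zeta]]$ and equals $t^{i-1}$ at
$\zeta=0$. So \eqref{E:eq} expresses $\delta_\beta\Phi_\beta$ as a
$\BQ(q)[x,t]$-linear combination of the $\Phi_\gamma$ with $|\gamma|<|\beta|$, where
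\[
\delta_\beta=\sum_it^{i-1}x_1\cdots x_{i-1}\,(q^{\beta_{i-1}-\beta_i}-1),\qquad
\beta_0=\beta_N=0 .
\]
Let $\beta\ne0$, and factor out the first nonzero summand of $\delta_\beta$. We see that
$\delta_\beta$ is a monomial in $t,x$ times a unit of $\BQ(q)[x][[t]]$. As $\Phi_\beta$
is already known to be a power series in $t,x$, induction gives
$\Phi_\beta\in\BQ(q)[x][[t]]$. Thus $\Phi\in\Rp$.

Now put $x=q^{-l}$, that is, $y_i=q^{\lambda_i-\lambda_1}$. The $\delta_\beta$ with
$\beta\neq0$ remain nonzero. So \eqref{E:eq} has only one solution in
$\BQ(q)((t))[[\zeta]]$ with constant term $1$. By \eqref{E:mac},
$z^{-\lambda}P_\lambda(z;q,t^{-1})$ is such a solution, and hence equals $\Phi(q^{-l})$.
Inverting $q$ finishes the proof.
\end{proof}

\section{Vanishing}\label{S:van}

\subsection{Three known facts}
We use the following results.
\begin{enumerate}
\item[(a)] The morphism $\pi$ is small, hence semismall, onto its image
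\cite[Main Theorem]{Ku}.
\item[(b)] Let $X$ be a smooth complex projective variety, and let $\CL$ be the pull-back
of an ample line bundle under a semismall morphism. Then $H^b(X,\Omega^p\otimes\CL)=0$
for $p+b>\dim X$. This form of the Akizuki--Nakano theorem is \cite[Theorem 2.4]{EV};
see also \cite[Section 2.1]{dCM}, where it is combined with Serre vanishing as below.
\item[(c)] The chains of subsheaves of $\CO_{\BP^1}^N$ of ranks $s_1<\dots<s_r$ and
degrees $-c_1,\dots,-c_r$ form a variety of dimension
$\dim\mathrm{Fl}(s_1,\dots,s_r;N)+\sum_ac_a(s_{a+1}-s_{a-1})$, where $s_0=0$ and
$s_{r+1}=N$. This is due to Kim; see \cite[Section 2]{Ch}.
\end{enumerate}

\subsection{Proof of Theorem~\ref{T:main}(1)}
Put $X=\CQ^\alpha$, $n=\dim X$ and $\CL=\CO(-\lambda)$. Let $Y$ be the image of $X$ in
$\prod_{r\ne i}\BP_r$. The map $f:X\to Y$ factors through the space of chains with
$\CW_i$ omitted, so (c) gives
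\[
n-\dim Y\ge2d_i-d_{i-1}-d_{i+1}+1 .
\]
Let $M$ be a high power of $\CO(1,\dots,1)|_Y$. Since $l_i<0$, the bundle
$\CL\otimes f^*M$ is the pull-back under $\pi$ of an ample bundle. Serre vanishing on
$Y$, followed by (a) and (b), gives
\[
H^0(Y,R^bf_*(\Omega^p\otimes\CL)\otimes M)=H^b(X,\Omega^p\otimes\CL\otimes f^*M)=0
\qquad(p+b>n).
\]
The sheaf on the left is globally generated, so $R^bf_*(\Omega^p\otimes\CL)=0$ for
$p+b>n$. By the Leray spectral sequence, $H^b(X,\Omega^p\otimes\CL)=0$ for
$p+b>n+\dim Y$. By Serre duality, $H^k(X,\Omega^j\otimes\CO(\lambda))=0$ for
$j+k<n-\dim Y$. \qed

\section{Stabilization of Euler characteristics}\label{S:euler}

\subsection{Limits of coefficients}
We say that elements of $R$ converge \emph{weakly} if the coefficient of each monomial
in $t,\zeta$ converges in $\BQ((q))$. Let $\Psi\in\Rp$. Let $f_k\in\BQ(q)[[t,s]]$ be
series whose coefficients $[s^d]f_k$ converge weakly to $c_k$ as $d\to\infty$. Then
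\begin{equation}\label{E:lim}
[x^\alpha]\Big(\Psi(x)\prod_{k<N}f_k(x_k)\Big)\longrightarrow\Psi(1,\dots,1)\prod_{k<N}c_k
\quad\text{weakly as }\alpha\to\infty .
\end{equation}
Indeed, this is clear when $\Psi$ is a monomial, and only finitely many monomials of
$\Psi$ affect a given coefficient in $t,\zeta$.

Note that $\xi_{k,k+1}=x_k$. For $b>a+1$ the monomial $\xi_{ab}$ is divisible by $t$, so
$f(\xi_{ab})\in\Rp$ for every $f\in\BQ(q)[[t,s]]$.

\subsection{The based case: proof of Theorem~\ref{T:local}(2)}
Apply \eqref{E:lim} to Proposition~\ref{P:fact}, with $f_k=g$. We find that $\fJ_\alpha$
converges weakly to
\[
\Delta\left(\frac{(qt;q)_\infty}{(q;q)_\infty}\right)^{N-1}\prod_{b>a+1}g(t^{b-a-1})
=\fJ_\infty .
\]
It remains to bound, uniformly in $\alpha$, the monomials $\zeta^\beta$ that can accompany
$q^n$. Substitute $q\mapsto\epsilon^{N^2}q$ and $\zeta_k\mapsto\epsilon^{-1}\zeta_k$.
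By \eqref{E:affine}, the character $\fJ_\alpha$ becomes the Laurent expansion at
$\epsilon=0$ of the corresponding rational function. Every factor $\frac{1-tv}{1-v}$ is
regular at $\epsilon=0$. Hence $q^n\zeta^\beta$ can occur only if $|\beta|\le N^2n$. \qed

\subsection{Reduction to one term}
We turn to the sum \eqref{E:loc}.

\begin{Lem}\label{L:w}
If $w(k)>w(k+1)$, then $[x^\alpha]\,wZ\in\fm^{d_k}$. Hence $[x^\alpha]\,wZ\to0$ weakly
for every $w\ne1$.
\end{Lem}

\begin{proof}
By Lemma~\ref{L:count}, a pair $a<b$ contributes $m_{b-1,a}$ large monomials to $wV_m$
if $w(a)>w(b)$, and $m_{b,a}$ otherwise. In either case it contributes at least
$m_{b,a}$. The pairs $(a,k)$ with $a<k$, together with the pair $(k,k+1)$, therefore
contribute at least $\sum_{a<k}m_{k,a}+m_{k,k}=d_k(m)$. Likewise $w\bar V_{m'}$ has at
least $d_k(m')$ large monomials. Each large monomial gives a factor in $\fm$, and
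$d_k(m)+d_k(m')=d_k$.
\end{proof}

\subsection{The global case: proof of Theorem~\ref{T:main}(2)--(4)}
The character $\chi_t(\CQ^\alpha,\CO(\lambda))$ is a symmetric Laurent polynomial in $z$,
and it lies in $\sum_ww(z^\lambda)R$ by \eqref{E:loc}. So each of its monomials $z^\mu$
satisfies $\sum\mu_a=\sum\lambda_a$ and $\mu_1\le\max_a\lambda_a$. By symmetry, all
$\mu_a$ obey the same bound. This confines $\mu$ to a finite set independent of $\alpha$.
It therefore suffices to compute the weak limit, and by Lemma~\ref{L:w} only the term
$z^\lambda Z$ of \eqref{E:loc} matters.

By \eqref{E:phi} we have $\la E_0\ra\Delta\bar\Delta=1$ and
$\bar g(s)=(qs;q)_\infty/(ts;q)_\infty$. So Proposition~\ref{P:fact} gives
\[
Z=\Phi(x)\,\bar\Phi(q^lx)\prod_{a<b}\rho_{\lambda_a-\lambda_b}(\xi_{ab}),
\]
where
\begin{equation}\label{E:rho}
\rho_n(s)=g(s)\,\bar g(q^ns)=
\begin{cases}
\dfrac{(ts;q)_n}{(1-s)(1-ts)(qs;q)_n},&n\ge0,\\[3ex]
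\dfrac{(q^{n+1}s;q)_{-n-1}}{(q^nts;q)_{1-n}},&n<0.
\end{cases}
\end{equation}
For $n<0$ we have $\rho_n\in\BQ(q)[s][[t]]$, so $[s^d]\rho_n\to0$. For $n\ge0$ we have
$(1-s)\rho_n\in\BZ[s][[q,t]]$, so $[s^d]\rho_n$ tends to the value of $(1-s)\rho_n$ at $s=1$.

Now apply \eqref{E:lim} with $f_k=\rho_{l_k}$. The limit exists for every $\lambda$, and
it is zero if some $l_k$ is negative. This proves (2). For dominant $\lambda$ we have
$\Phi(1,\dots,1)=1$ and $z^\lambda\bar\Phi(q^l)=P_\lambda$, whence
\[
H_\lambda=P_\lambda\prod_{a<b}
\frac{(t^{b-a};q)_{\lambda_a-\lambda_b}}{(qt^{b-a-1};q)_{\lambda_a-\lambda_b}}
\;\prod_{a<b}\frac1{1-t^{b-a}}\prod_{b>a+1}\frac1{1-t^{b-a-1}} .
\]
In the last two products, $1-t^k$ occurs $(N-k)+(N-k-1)$ times for $1\le k<N$.
This proves (3) and (4). \qed

\begin{Rem}
The passage to the scheme of formal arcs in \cite[Section 7]{BFS} uses, besides the two
theorems, the formula
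\[
H_\lambda=\sum_ww\big(z^\lambda\la E_0\ra\,\fJ_\infty\,\bar J(q^l)\big)
\qquad(\lambda\text{ dominant}).
\]
To recover it, expand \eqref{E:loc} in $\BQ(z)[[q,t]]$ and use Theorem~\ref{T:local}(2).
The limit may be taken termwise. Indeed, all the factors $\frac{1-tv}{1-v}$ lie in this
ring, and $\la\bar V_m\ra\in(q,t)^{\sum\theta_{ab}}$ by Lemma~\ref{L:count}.
\end{Rem}

\section{The difference equation in $x$}\label{S:diff}

\subsection{Proof of Theorem~\ref{T:local}(1)}
The substitution $\sigma_i$ multiplies $\fJ/J$ by $z_i^{-1}$, multiplies $\xi_{ai}$ by
$q^{-1}$ and $\xi_{ib}$ by $q$, and fixes the other $\xi_{ab}$. Since
$g(qs)/g(s)=(1-s)/(1-qts)$, Proposition~\ref{P:fact} turns the assertion into
\begin{equation}\label{E:pieri}
\sum_iz_i^{-1}C_i\,\sigma_i\Phi=\Big(\sum_iz_i^{-1}\Big)\Phi,\qquad
C_i=\prod_{b>i}\frac{(1-\xi_{ib})(1-qt^2\xi_{ib})}{(1-t\xi_{ib})(1-qt\xi_{ib})}.
\end{equation}
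Let $\lambda_1>\dots>\lambda_N>0$, and let $\varepsilon_i$ be the standard basis of
$\BZ^N$. The Pieri rule for the elementary symmetric polynomial of degree $N-1$
\cite[VI, (6.24)(iv)]{Mac}, divided by $z_1\cdots z_N$, reads
\[
\Big(\sum_iz_i^{-1}\Big)P_\lambda=\sum_i\prod_{b>i}
\frac{(1-q^{\lambda_i-\lambda_b}t^{b-i-1})(1-q^{\lambda_i-\lambda_b-1}t^{b-i+1})}
{(1-q^{\lambda_i-\lambda_b}t^{b-i})(1-q^{\lambda_i-\lambda_b-1}t^{b-i})}\;
P_{\lambda-\varepsilon_i}.
\]
The coefficient of $P_{\lambda-\varepsilon_i}$ is $\bar C_i(q^l)$. Divide by $z^\lambda$,
apply Proposition~\ref{P:fact}, and invert $q$. The result is \eqref{E:pieri} at
$x=q^{-l}$, for arbitrary $l_1,\dots,l_{N-1}\ge1$. These points are Zariski dense. As
$\Phi$ and the $C_i$ lie in $\Rp$, the coefficient of each monomial in $t,z$ on either
side of \eqref{E:pieri} is a polynomial in $x$. Hence \eqref{E:pieri} holds
identically. \qed

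\end{document}
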